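\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,array,longtable}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Sing}{Sing}

\title{Singular Fano threefolds in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every positive characteristic, we extend the classification of primitive Fano threefolds, and of Fano threefolds of Picard number two, to factorial threefolds with isolated complete intersection singularities. We deduce that every such Fano threefold of Picard number at least two is the reduction of a smooth Fano threefold of characteristic zero.
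\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Smooth Fano threefolds in positive characteristic are now classified. Asai and Tanaka \cite{AT} treated the primitive ones and those of Picard number two (see also \cite{Sai03}). Tanaka completed the list \cite{TanIV} and showed that it consists of $105$ families \cite{Tan26}. Kawakami and Tanaka proved that all its members lift to characteristic zero \cite{KT}.

This article extends the main theorems of \cite{AT} to singular threefolds. Let $k$ be an algebraically closed field of characteristic $p>0$. We call a projective threefold over $k$ \emph{admissible} if it is locally factorial and has only isolated local complete intersection (lci) singularities. For such singularities, local factoriality is equivalent to $\Q$-factoriality \cite{CS24}. Thus $\Q$-factorial threefolds with nodes, or with isolated compound Du Val points, are admissible. We do not assume that the singularities are terminal or even log canonical, and there is no restriction on $p$. An admissible Fano threefold is \emph{primitive} if it is not the blowup of an admissible Fano threefold along a curve in its smooth locus.

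\begin{thm}[Sections \ref{s-rho2} and \ref{s-rho3}]\label{t-main}
Let $X$ be a primitive admissible Fano threefold over $k$ with $\rho(X)\geq 2$. Then $X$ is one of the following.
\begin{center}
\begin{longtable}{ccp{11cm}}
No. & $(-K_X)^3$ & Description\\ \hline
2-2 & $6$ & split double cover of $\P^2\times\P^1$, $\cL\simeq\MO(2,1)$\\
2-6 & $12$ & divisor of bidegree $(2,2)$ on $\P^2\times\P^2$\\
2-6 & $12$ & split double cover of $W$, $\cL^{\otimes2}\simeq\omega_W^{-1}$\\
2-8 & $14$ & split double cover of $V_7$, $\cL^{\otimes2}\simeq\omega_{V_7}^{-1}$\\
2-18 & $24$ & split double cover of $\P^2\times\P^1$, $\cL\simeq\MO(1,1)$\\
2-24 & $30$ & divisor of bidegree $(1,2)$ on $\P^2\times\P^2$\\
2-32 & $48$ & $W$, the smooth divisor of bidegree $(1,1)$ on $\P^2\times\P^2$\\
2-34 & $54$ & $\P^2\times\P^1$\\
2-35 & $56$ & $V_7:=\P_{\P^2}(\MO\oplus\MO(1))$\\
2-36 & $62$ & $\P_{\P^2}(\MO\oplus\MO(2))$\\
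3-1 & $12$ & split double cover of $\P^1\times\P^1\times\P^1$, $\cL\simeq\MO(1,1,1)$\\
3-2 & $14$ & member of $|\MO_P(2)\otimes\MO(2,3)|$ on $P=\P_{\P^1\times\P^1}(\MO\oplus\MO(-1,-1)^{\oplus2})$\\
3-27 & $48$ & $\P^1\times\P^1\times\P^1$\\
3-31 & $52$ & $\P_{\P^1\times\P^1}(\MO\oplus\MO(1,1))$
\end{longtable}
\end{center}
Here a split double cover is a finite morphism $\pi:X\to Y$ with $\pi_*\MO_X=\MO_Y\oplus\cL^{-1}$ for an invertible sheaf $\cL$.
\end{thm}

\begin{thm}[Section \ref{s-rho2}]\label{t-main2}
Let $X$ be an admissible Fano threefold over $k$ with $\rho(X)=2$. Then either $X$ appears in Theorem \ref{t-main}, or $X$ is the blowup of a threefold $Y$ along an integral locally planar curve $B$ in the smooth locus of $Y$, as in the following table.
\begin{center}\small
\begin{tabular}{ccccc|ccccc}
No. & $-K_X^3$ & $Y$ & $B$ & Ray & No. & $-K_X^3$ & $Y$ & $B$ & Ray\\ \hline
2-1 & $4$ & $V_1$ & $(1,1)$ & $D_1$ & 2-19 & $26$ & $V_4$ & $(1,0)$ & $E_1$\\
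2-3 & $8$ & $V_2$ & $(2,1)$ & $D_1$ & 2-20 & $26$ & $V_5$ & $(3,0)$ & $C_1$\\
2-4 & $10$ & $\P^3$ & $(9,10)$ & $D_1$ & 2-21 & $28$ & $Q$ & $(4,0)$ & $E_1$\\
2-5 & $12$ & $V_3$ & $(3,1)$ & $D_1$ & 2-22 & $30$ & $\P^3$ & $(4,0)$ & $E_1$\\
2-7 & $14$ & $Q$ & $(8,5)$ & $D_1$ & 2-23 & $30$ & $Q$ & $(4,1)$ & $E_3,E_4$\\
2-9 & $16$ & $\P^3$ & $(7,5)$ & $C_1$ & 2-25 & $32$ & $\P^3$ & $(4,1)$ & $D_2$\\
2-10 & $16$ & $V_4$ & $(4,1)$ & $D_1$ & 2-26 & $34$ & $Q$ & $(3,0)$ & $E_1$\\
2-11 & $18$ & $V_3$ & $(1,0)$ & $C_1$ & 2-27 & $38$ & $\P^3$ & $(3,0)$ & $C_2$\\
2-12 & $20$ & $\P^3$ & $(6,3)$ & $E_1$ & 2-28 & $40$ & $\P^3$ & $(3,1)$ & $E_5$\\
2-13 & $20$ & $Q$ & $(6,2)$ & $C_1$ & 2-29 & $40$ & $Q$ & $(2,0)$ & $D_2$\\
2-14 & $20$ & $V_5$ & $(5,1)$ & $D_1$ & 2-30 & $46$ & $\P^3$ & $(2,0)$ & $E_2$\\
2-15 & $22$ & $\P^3$ & $(6,4)$ & $E_3,E_4$ & 2-31 & $46$ & $Q$ & $(1,0)$ & $C_2$\\
2-16 & $22$ & $V_4$ & $(2,0)$ & $C_1$ & 2-33 & $54$ & $\P^3$ & $(1,0)$ & $D_3$\\
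2-17 & $24$ & $\P^3$ & $(5,1)$ & $E_1$ & & & & &
\end{tabular}
\end{center}
The table is to be read as follows.
\begin{enumerate}
\item $Q\subset\P^4$ is the smooth quadric. $V_d$ is an admissible Fano threefold with $\Pic V_d=\Z H$, $-K_{V_d}\sim 2H$ and $H^3=d$ (Proposition \ref{p-index}).
\item The column $B$ gives the degree of $B$ with respect to the ample generator of $\Pic Y$, and its arithmetic genus.
\item The last column gives the type of the other extremal ray (Theorem \ref{t-rays}).
\end{enumerate}
\end{thm}

These results have the following consequence for arbitrary Picard number.

\begin{thm}[Section \ref{s-lift}]\label{t-main3}
Let $X$ be an admissible Fano threefold over $k$ with $\rho(X)\geq2$. Then $X$ is the special fibre of a flat projective scheme over the Witt ring $W(k)$ whose geometric generic fibre $X'$ is a smooth Fano threefold. Specialisation gives $\Pic X'\simeq\Pic X$. In particular, $X$ is a limit of one of the $88$ Mori--Mukai families with $\rho\geq2$, and $\rho(X)\leq10$.
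\end{thm}

In characteristic zero, the smooth case is due to Mori and Mukai \cite{MM81}, \cite{MM83}. Cutkosky determined the extremal contractions of factorial terminal threefolds \cite{Cut88}, and Namikawa proved that Gorenstein terminal Fano threefolds are smoothable \cite{Nam97} (see also \cite{JR11}). In positive characteristic, Sato and Takagi studied deformations of singular Fano threefolds that are globally $F$-split \cite{ST}.

Our overall strategy, and much of the numerical work in Sections \ref{s-prim}--\ref{s-rho3}, follow \cite{MM83} and \cite{AT}. Three of their ingredients have to be replaced.

(I) \emph{Extremal contractions.} Koll\'ar's classification \cite{Kol91} concerns smooth threefolds, and the minimal model program is not available under our hypotheses. We construct and classify the contractions directly in Section \ref{s-rays}. The main point is that isolated singularities do not obstruct relative vanishing when the fibres are curves.

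(II) \emph{Vanishing.} We need $H^1(X,\MO_X(-A))=0$ for ample $A$ when $\rho(X)=1$. This is known for smooth Fano threefolds \cite{SB97}, \cite{Kaw21}, and for klt ones when $p>5$ \cite{KT26}. Proposition \ref{p-vanishing} gives a proof in our setting for all $p$.

(III) \emph{Index one.} One must show that a Fano threefold with $\rho=2$ is never the blowup of a Fano threefold of index one along a curve. In \cite[Proposition 5.8]{AT} this rests on the structure theory of smooth prime Fano threefolds. We reduce the question to two numerical cases, and exclude them by unique factorisation in the anticanonical ring.

\begin{rem}
The blowup of $\P^3$ along a nodal or cuspidal plane cubic is a singular admissible Fano threefold of No.\ 2-28. The singularities must be assumed isolated. Indeed, let $S$ be a del Pezzo surface of degree one with an $E_8$-point. Then $S\times\P^1$ is a locally factorial lci Fano threefold with $\rho=2$ which is not in the tables. We do not treat non-factorial threefolds or classify those with $\Pic X=\Z K_X$, and the smoothing in Theorem \ref{t-main3} is constructed only in mixed characteristic.
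\end{rem}

\section{Preliminaries}

\subsection{Notation}

\begin{enumerate}
\item The base field is $k$. Varieties, and in particular curves, surfaces and threefolds, are integral. A \emph{contraction} is a proper morphism $f:X\to Y$ with $f_*\MO_X=\MO_Y$.
\item An admissible threefold $X$ is \emph{Fano} if $-K_X$ is ample. We then write $L:=-K_X$, and $c$ denotes the second Chern class of the virtual tangent bundle.
\item We abbreviate $H^i(X,\MO_X(D))$ to $H^i(D)$, and similarly for $h^i$ and $\chi$. Projective bundles parametrise quotients.
\item A curve is \emph{locally planar} if its embedding dimension is everywhere at most two.
\end{enumerate}

\subsection{Rational curves and the Riemann--Roch theorem}

\begin{lem}\label{l-curves}
Let $V$ be a projective lci threefold, possibly non-normal, with $-K_V$ ample.
\begin{enumerate}
\item Let $g:\Gamma\to V$ be a morphism from a smooth projective curve whose image meets the smooth locus. Then $\dim_{[g]}\Hom(\Gamma,V)\geq -K_V\cdot g_*\Gamma+3\chi(\MO_\Gamma)$.
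\item A general point of $V$ lies on a rational curve $C$ with $-K_V\cdot C\leq4$.
\item If $V$ is admissible, then $\NE(V)$ is generated by finitely many rational curves.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is \cite[II.1.3]{Kol96}. The normalisation of $V$ is uniruled by \cite[II.5.8]{Kol96}. Take a rational curve of minimal degree through a general point. If its degree were at least five, then by (1) it would deform with two points fixed, and hence break. This proves (2).

Mori's proof of the cone theorem \cite[Theorems 1.13 and 1.24]{KM98} uses smoothness only through the estimate (1). When the singularities are isolated, every curve meets the smooth locus. This gives (3) (see also \cite{Kol92}).
\end{proof}

\begin{lem}\label{l-RR}
Let $X$ be an admissible Fano threefold.
\begin{enumerate}
\item For every divisor $D$,
\[
\chi(D)=\tfrac1{12}D\cdot(D+L)\cdot(2D+L)+\tfrac1{12}c\cdot D+\chi(\MO_X).
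\]
Moreover, $c\cdot L=24\chi(\MO_X)$ and $L^3$ is even.
\item If $E$ is an effective divisor, then $c\cdot E=12\chi(\MO_E)-E\cdot(L-E)\cdot(L-2E)$.
\item The Albanese morphism of $X$ is constant, numerically trivial divisors are torsion, and $h^1(\MO_X)\leq h^2(\MO_X)$. In particular, $\chi(\MO_X)\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
The formulae in (1) follow from \cite[Corollary 18.3.1]{Ful98}. They give $\chi(L)=L^3/2+3\chi(\MO_X)$, so $L^3$ is even. Part (2) is the case $D=-E$.

The Albanese morphism contracts all rational curves, so it is constant by Lemma \ref{l-curves}(3). Hence the Picard scheme has dimension zero. Its dimension is at least $h^1(\MO_X)-h^2(\MO_X)$ by deformation theory. Since $h^3(\MO_X)=0$, we obtain (3).
\end{proof}

\subsection{Morphisms with fibres of dimension at most one}

The next proof is the Frobenius argument of \cite{Tan15}.

\begin{lem}\label{l-relative}
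Let $X$ be an admissible Fano threefold. Let $f:X\to Y$ be a contraction to an algebraic space, with fibres of dimension at most one.
\begin{enumerate}
\item $R^1f_*\MO_X(jL)=0$ for $j\geq0$.
\item If $f$ is birational, then $R^1f_*\omega_X=0$.
\item An $f$-nef invertible sheaf is $f$-generated, an $f$-ample one is $f$-very ample, and an $f$-numerically trivial one is a pullback from $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
We may replace $Y$ by an affine \'etale chart. Since $R^2f_*=0$, a map of coherent sheaves whose cokernel has finite support induces a surjection on $R^1f_*$.

Set $A:=(j+1)L$. The trace $F^e_*(\omega_X(p^eA))\to\omega_X(A)$ is surjective on the smooth locus, so (1) follows from Serre vanishing. If $f$ is birational, we can choose an effective Cartier divisor $D$ such that $-D$ is $f$-ample and $R^1f_*\omega_X(-D)=0$. For $e\gg0$, the trace $F^e_*(\omega_X(-D))\to\omega_X$ is surjective on the smooth locus. This proves (2). Part (3) follows from $R^1f_*\MO_X=0$ by \cite[Theorem 12.1]{Lip69}.
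\end{proof}

\subsection{Finite morphisms}

\begin{lem}\label{l-finite}
Let $\pi:X\to Y$ be a finite surjective morphism from an admissible threefold to a variety.
\begin{enumerate}
\item If $\pi$ is birational, $Y$ is Gorenstein and $K_X\equiv\pi^*K_Y$, then $\pi$ is an isomorphism.
\item If $\deg\pi=2$ and $Y$ is smooth, then $\cL:=(\pi_*\MO_X/\MO_Y)^{-1}$ is invertible and $\omega_X\simeq\pi^*(\omega_Y\otimes\cL)$. If moreover $H^1(Y,\cL)=0$, then $\pi$ is split.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the conductor is an effective divisor numerically equivalent to $\pi^*K_Y-K_X$, so it vanishes. In (2), $\pi$ is flat because $X$ is Cohen--Macaulay. The formula for $\omega_X$ then follows from duality, and the obstruction to splitting lies in $H^1(Y,\cL)$.
\end{proof}

Whenever we apply (2), the sheaf $\cL$ is ample and $Y$ is toric or equal to $W$. Hence $H^1(Y,\cL)=0$.

\section{Extremal rays}\label{s-rays}

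\subsection{Types of extremal rays}

Let $X$ be an admissible Fano threefold with $\rho(X)\geq2$, and let $R$ be an extremal ray. Let $\lambda:\Pic X\to\Z$ be the surjective homomorphism which is a positive multiple of intersection with a curve in $R$. Set $\mu:=\lambda(L)$.

\begin{thm}\label{t-rays}
There is a contraction $f:X\to Y$ to a normal projective variety which contracts exactly the curves in $R$. It is of one of the following types.
\begin{enumerate}
\item[$(C_\mu)$] $Y$ is a smooth rational surface and $f$ is a flat conic bundle. For $\mathcal E:=f_*\MO_X(L)$, the threefold $X$ is a member of $|\MO(2)\otimes(\omega_Y\otimes\det\mathcal E)^{-1}|$ on $\P(\mathcal E)$. We have $\mu\leq2$, and $f$ is a $\P^1$-bundle if $\mu=2$. If $Y=\P^2$, then $L^2\cdot f^*\MO(1)\leq12$, with equality if $\mu=2$.
\item[$(D_\mu)$] $Y=\P^1$ and $\rho(X)=2$. Every fibre $F$ is integral, with $\chi(\MO_F)=1$ and $L^2\cdot F\leq9$. We have $\mu\leq3$. If $\mu=2$ then $L^2\cdot F=8$, and if $\mu=3$ then $L^2\cdot F=9$.
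\item[$(E_1)$] $Y$ is admissible, $f$ is the blowup along a locally planar curve $B$ in the smooth locus of $Y$, and $\mu=1$.
\item[$(E_{2\text{--}5})$] $f$ is birational and contracts a prime divisor $G$ to a point. The surface $G$ is a plane or a quadric, of degree $w$. Every divisor $D$ restricts to $\MO_G(\lambda(D))$, and for $\gamma:=-\lambda(G)$ we have the following table.
\begin{center}
\begin{tabular}{c|ccc}
type & $E_2$ & $E_3$, $E_4$ & $E_5$\\ \hline
$G$ & $\P^2$ & smooth quadric, quadric cone & $\P^2$\\
$(\mu,\gamma,w)$ & $(2,1,1)$ & $(1,1,2)$ & $(1,2,1)$
\end{tabular}
\end{center}
\end{enumerate}
For the types $C$, $D$ and $E_1$, we have $Rf_*\MO_X=\MO_Y$ and $\ker\lambda=f^*\Pic Y$.
\end{thm}

We call $C$ and $D$ the \emph{fibre types}, and $E_2,\dots,E_5$ the \emph{point types}. For the proof, fix a nef divisor $H$ with $H^\perp\cap\NE(X)=R$. It exists by Lemma \ref{l-curves}(3).

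\subsection{Birational contractions}

\begin{proof}[Proof of Theorem \ref{t-rays} when $H$ is big]
The threefold $X$ is normal and $\Q$-factorial, and both $H$ and $H-K_X$ are nef and big. By \cite[Theorem 0.5]{Kee99}, there is a birational contraction $f:X\to Y$ to an algebraic space which contracts exactly the subvarieties on which $H$ is not big.

Since $H$ is big, some prime divisor $E$ is negative on $R$, and so it contains every curve in $R$. A rational curve in $R$ moves by Lemma \ref{l-curves}(1). Hence $E$ is the exceptional locus. We shall see that $H|_E$ is semi-ample. Then $H$ is semi-ample by \cite[Theorem 0.2]{Kee99}, and $Y$ is projective.

\medskip
\emph{Case 1: $B:=f(E)$ is a curve.} By Lemma \ref{l-relative}(3), $H|_E$ is the pullback of an ample divisor on $B$.

Let $Z$ be the scheme-theoretic fibre of $f$ over a closed point $y\in B$. Near $Z$, the ideal of $Z$ is generated by global sections, so its $R^1f_*$ vanishes. Thus $H^0(\MO_Z)=k$. Lemma \ref{l-relative} also gives $H^1(\MO_Z)=H^1(\omega_X|_Z)=0$. Hence
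\[
0\leq\chi(\omega_X|_Z)=1-L\cdot Z.
\]
It follows that $Z\simeq\P^1$ and $L\cdot Z=1$. Therefore $E\to B$ is a $\P^1$-bundle, and adjunction gives $E\cdot Z=-1$.

We now work near $y$. By Lemma \ref{l-relative}(3), we have $\MO_X(E)\simeq\omega_X$, and $\MO_X(-E)$ is generated by two sections $x_1,x_2$. We push forward their Koszul complex
\[
0\to\MO_X(E)\to\MO_X^{\oplus2}\to\MO_X(-E)\to0.
\]
Since $R^1f_*\omega_X=0$, we obtain an exact sequence $0\to\MO_Y\to\MO_Y^{\oplus2}\to I_B\to0$. Thus $x_1,x_2$ is a regular sequence generating $I_B$.

The induced morphism $X\to Y\times\P^1$ is a closed immersion on $Z$, and hence over a neighbourhood of $y$. Its image is the blowup $\{x_1t_2=x_2t_1\}$. This Cartier divisor is smooth at a general point of $Z$. Therefore $Y$ is smooth at $y$, and one of $dx_1,dx_2$ is nonzero there. So $f$ is of type $E_1$.

\medskip
\emph{Case 2: $f(E)$ is a point.} The divisors $A:=L|_E$ and $A':=-E|_E$ are ample and numerically proportional, and $-K_E=A+A'$. Since
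\[
\chi(E,A)-\chi(\MO_E)=A^2+\tfrac12A\cdot A',
\]
the number $A\cdot A'$ is even.

Let $T$ be the minimal resolution of the normalisation of $E$. Omitting pullbacks, we have $-K_T\sim A+A'+\Gamma$. Here $\Gamma$ is effective and contains the strict transform of the conductor. As $K_T+A$ is not nef, there is a $K_T$-negative extremal curve $C$ with $(K_T+A)\cdot C<0$. Minimality of $T$ gives $A\cdot C\geq1$, so $-K_T\cdot C\geq2$. Hence $T=\P^2$, or $T$ is a $\P^1$-bundle with fibre $C$.

If $T=\P^2$, the parity condition forces $\{\deg A,\deg A'\}=\{1,2\}$ and $\Gamma=0$. In the other case, $A\cdot C=A'\cdot C=1$ and $\Gamma\cdot C=0$. Then $A\equiv A'$ and $K_T^2=4(A^2+A\cdot\Gamma)>0$, so $T$ is rational and $A^2+A\cdot\Gamma=2$. By parity, $A^2=2$ and $A\cdot\Gamma=0$.

In both cases the conductor vanishes, so $E$ is normal. Hence $E$ is a plane or a quadric as in the table, and $H|_E$ is trivial.
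\end{proof}

\subsection{Contractions of fibre type}

The construction of $f$ is modelled on the treatment of covering families in \cite{Kol91}.

\begin{proof}[Proof of Theorem \ref{t-rays} when $H$ is not big]
We divide the proof into four steps.

\medskip
\emph{Step 1: a covering family.} Let $\Gamma$ be a general complete intersection curve for a large multiple of $H+\epsilon L$, where $\epsilon>0$ is small and rational. It lies in the smooth locus, and $H^3=0$ gives $H\cdot\Gamma\leq2\epsilon L\cdot\Gamma$. By \cite[II.5.8]{Kol96}, each point of $\Gamma$ lies on a rational curve $C$ with
\[
(L+7H)\cdot C\leq6\,\frac{(L+7H)\cdot\Gamma}{L\cdot\Gamma}<7.
\]
Thus $X$ is covered by curves in $R$ of bounded degree. Choose a projective surface $V$ in the Chow variety whose general point is such a curve and whose cycles cover $X$. All these cycles are connected, and their components lie in $R$.

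Let $U\subset X\times V$ be the component of the incidence set dominating $V$, with projections $\alpha:U\to X$ and $\beta:U\to V$. As $A$ runs through a very ample linear system on $V$, the effective divisors $D_A:=\alpha_*\beta^*A$ are linearly equivalent. We shall use the following fact.
\begin{enumerate}
\item[$(*)$] If infinitely many cycles of $V$ meet a curve $C$ in $R$, then their union contains a surface all of whose curves lie in $R$.
\end{enumerate}
To see this, take a curve in $V$ whose cycles meet $C$. After a finite base change, the components of these cycles form fibred surfaces, linked to one another along horizontal curves. On each of them, $H$ is nef and trivial on the fibres. By the Hodge index theorem, $H$ is numerically trivial there as soon as it is trivial on one horizontal curve. One of the surfaces has a horizontal curve mapping into $C$, so $H$ is numerically trivial on all of them. Since the cycles vary, one of them has two-dimensional image. This proves $(*)$.

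\medskip
\emph{Step 2: existence of $f$.} Suppose first that no surface has all its curves in $R$. By $(*)$, each curve in $R$ meets only finitely many cycles. Hence $\alpha$ is finite, and a general $D_A$ misses any given curve in $R$. So $|D_A|$ is base point free and trivial on $R$. Conversely, if a curve $C$ misses a general $D_A$, then $\beta(\alpha^{-1}C)$ is finite and $C$ lies in $R$. Thus $|D_A|$ defines the required contraction. Its fibres are one-dimensional.

Now suppose that all the curves on a surface $S$ lie in $R$. Effective divisors are nonnegative on $R$ by Step 1. So, on a general very ample surface $T$, we have $S\cdot H\cdot T=0$ and $S^2\cdot T\geq0$. The Hodge index theorem shows that $S$ is numerically proportional to $H$ and that $S^2\cdot T=0$. This holds for every choice of $H$, so $\rho(X)=2$.

As $S\cdot R=0$, a connected union of curves in $R$ is either contained in $S$ or disjoint from it. Take a curve $C$ in $R$ disjoint from $S$. We claim that there is a prime divisor $S'\neq S$ with $S'\cdot R=0$. If infinitely many cycles meet $C$, it is given by $(*)$. Otherwise, we take a component of a divisor $D_A$ which misses $C$ and passes through a general point.

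The divisors $S$ and $S'$ are proportional, hence disjoint. By Lemma \ref{l-RR}(3), suitable multiples of them span a base point free pencil. Its Stein factorisation is the required contraction, and $Y=\P^1$.

\medskip
\emph{Step 3: the case $Y=\P^1$.} The generic fibre is a regular del Pezzo surface of Picard number one over $k(t)$. Such a surface is geometrically normal \cite[Theorem 14.1]{FS20}, and hence geometrically canonical \cite[Theorem 3.3]{BT22} (cf.\ \cite[Proposition 3.5]{AT}). Therefore $\chi(\MO_F)=1$, $d:=L^2\cdot F\leq9$, and the Picard group of the generic fibre is $\Z$. Its ample generator $D$ satisfies $\mu^2D^2=d$, and $(1+\mu)D^2$ is even. This gives the assertions on $\mu$.

Every component of a fibre is trivial on $R$, hence proportional to $F$. So each fibre has the form $mS$ with $S$ prime, and $1=\chi(\MO_F)=m\chi(\MO_S)$ gives $m=1$. Thus $\ker\lambda=f^*\Pic Y$. Every fibre has $h^0(\MO_F)=1$ and $h^2(\MO_F)=0$, so $h^1(\MO_F)=0$. Hence $Rf_*\MO_X=\MO_Y$.

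\medskip
\emph{Step 4: the case $\dim Y=2$.} Lemma \ref{l-relative} applies. The pullback of a divisor on the smooth locus of $Y$ extends to a Cartier divisor on $X$ which is trivial on $R$, and hence descends to $Y$. So $Y$ is locally factorial. By duality, $R^1f_*\omega_X\simeq\omega_Y$ is invertible.

Locally on $Y$, choose $D\in|L|$ finite over $Y$. The exact sequence
\[
0\to\MO_Y\to f_*\MO_D\to R^1f_*\omega_X\to0
\]
shows that $D$ is flat of degree two. Restricting to $D$ and using Lemma \ref{l-relative}(1), we find by induction that $f_*\MO_X(jL)$ is locally free of rank $2j+1$ for all $j\geq0$. Thus $f$ is flat. Since every fib%
re contains a smooth point of $X$, the surface $Y$ is smooth.

By Lemma \ref{l-relative}(3), $X$ is a family of conics in $\P(\mathcal E)$, and adjunction determines its class. Clearly $\mu\leq2$. If $\mu=2$, there is an $f$-ample divisor of degree one on the fibres, so $f$ is a $\P^1$-bundle.

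Assume that $f$ is generically smooth. Its discriminant (half-discriminant if $p=2$) is an effective divisor $\Delta\sim-3K_Y-\det\mathcal E$. For an ample divisor $A$ on $Y$,
\[
0<L^2\cdot f^*A=(\det\mathcal E-K_Y)\cdot A=(-4K_Y-\Delta)\cdot A.
\]
So $Y$ is birationally ruled, and it is rational by Lemma \ref{l-RR}(3). The assertions for $Y=\P^2$ follow from the same formula.

Otherwise the generic fibre is regular but not smooth. Then $p=2$, and $X$ is locally given by $\sum_{i=0}^2q_ix_i^2=0$ with $q_i\in\MO_Y$. By the Jacobian criterion, $f(\Sing X)$ is the zero locus of $\det(q_i,\partial_1q_i,\partial_2q_i)$. This locus is finite, so it is empty and $X$ is smooth. By Mori--Saito \cite{MS03} (see \cite[Theorem 4.2]{AT}), either $Y=\P^1\times\P^1$, or $Y=\P^2$ and $X$ is a divisor of bidegree $(1,2)$ on $\P^2\times\P^2$. In the latter case $L^2\cdot f^*\MO(1)=9$.
\end{proof}

\begin{rem}\label{r-blowup}
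Let $f$ be of type $E_1$, with exceptional divisor $E$, and let $N$ be the normal bundle of $B$. Then $L=-f^*K_Y-E$, $E=\P(N^*)$, and $\det N\simeq\omega_B\otimes\omega_Y^{-1}$. Together with Lemma \ref{l-RR}(2), this gives
\begin{gather*}
L^3=(-K_Y)^3+2K_Y\cdot B+2p_a(B)-2,\\
L^2\cdot E=-K_Y\cdot B+2-2p_a(B),\qquad c\cdot E=-K_Y\cdot B.
\end{gather*}
Since $L|_E$ is ample, $N^*\otimes\omega_Y^{-1}\simeq N\otimes\omega_B^{-1}$ is an ample vector bundle of degree $L^2\cdot E$.
\end{rem}

\section{Fano threefolds with $\rho=1$}

In this section, $Y$ is an admissible Fano threefold with $\rho(Y)=1$, and $L:=-K_Y$.

\subsection{Vanishing}

We use inseparable covers, as in \cite[II.6]{Kol96} and \cite{SB97}.

\begin{lem}\label{l-cover}
Let $\pi:Y'\to Y$ be a finite surjective morphism from an lci threefold such that $-K_{Y'}\equiv\tau\pi^*L$. Then $\tau\leq3$.
\end{lem}

\begin{proof}
Suppose that $\tau>3$. By Lemma \ref{l-curves}(2), we have $\tau=4$, and a general point $y$ lies on a rational curve of $\pi^*L$-degree one. The deformations of this curve through $y$ form a family of dimension at least two. They cannot break, so only finitely many pass through any other point. Hence they cover $Y'$.

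A section of $m\pi^*L$ vanishing to order $m+1$ at $y$ vanishes on all these curves. Thus $h^0(m\pi^*L)\leq\binom{m+3}{3}$, and $(\pi^*L)^3\leq1$. This contradicts $L^3\geq2$.
\end{proof}

\begin{prop}\label{p-vanishing}
We have $H^i(\MO_Y)=0$ for $i>0$, $\Pic Y\simeq\Z$, and $H^1(-D)=0$ for every ample divisor $D$.
\end{prop}

\begin{proof}
\emph{Step 1: if $D\equiv\delta L$ and $H^1(-D)\neq0$, then $(p-1)\delta\leq2$.}

We may assume that $D$ is ample. Replacing $D$ by some $p^eD$, we find a nonzero class $\xi\in H^1(-D)$ killed by Frobenius. Such classes correspond to nonzero sections of $\mathcal B(-D)$, where $\mathcal B:=F_*\MO_Y/\MO_Y$. Note that $\mathcal B$ is reflexive, because it is locally free on the smooth locus and has depth at least two at closed points.

Let $g_i\in\MO_Y(-pD)$ be local representatives of the section corresponding to $\xi$. The equations $z_i^p=g_i$ define an integral lci cover $Y_\xi\to Y$ whose anticanonical divisor is the pullback of $L+(p-1)D$ \cite[II.6.1]{Kol96}. Now apply Lemma \ref{l-cover}.

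\medskip
\emph{Step 2: if $D$ is ample and effective and $H^1(-D)\neq0$, then}
\begin{equation}\label{e-hopf}
h^1(-D)+h^0(D)-1\leq h^1(\MO_Y)\leq h^2(\MO_Y)=h^1(-L).
\end{equation}

Let $D'\in|D|$, and let $T$ be a general sufficiently ample surface. Then $H^0(\MO_{D'})$ injects into $H^0(\MO_{D'\cap T})$. The latter is $k$ by Ramanujam's lemma, since an ample effective divisor on a smooth surface is numerically connected. So multiplication by any nonzero section of $D$ is an injection $H^1(-D)\to H^1(\MO_Y)$. The kernel of $H^1(-D)\otimes H^0(D)\to H^1(\MO_Y)$ therefore misses the Segre variety, which gives the first inequality. The rest follows from Lemma \ref{l-RR}(3) and Serre duality.

\medskip
\emph{Step 3: $H^1(-2L)=0$.}

Suppose that $0\neq\xi\in H^1(-2L)$. By Step 1, we have $p=2$, the class $\xi$ is killed by Frobenius, and $h^2(2L)=h^1(-3L)=0$. Thus $h^0(2L)\geq\chi(2L)\geq10$. By \eqref{e-hopf}, the kernel $M$ of Frobenius $H^1(-L)\to H^1(-2L)$ has dimension at least nine.

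Let $0\neq\eta\in M$. If $Y_\xi$ and $Y_\eta$ had different function fields, then $Y_\xi\times_YY_\eta$ would be an integral lci cover with $\tau=4$. This is excluded by Lemma \ref{l-cover}. So the fields coincide, which means that $\eta=s\xi$ in $\mathcal B(-L)$ for a rational section $s$ of $L$.

If $s$ had a pole along a prime divisor $P$, then $\xi$ would be a section of $\mathcal B(-2L-P)$, contrary to Step 1. Hence $s$ is regular, and $h^0(L)\geq\dim M\geq9$. This contradicts \eqref{e-hopf} for $D=L$.

\medskip
\emph{Step 4: conclusion.} Step 3 gives $h^0(L)\geq\chi(L)\geq4$. By \eqref{e-hopf}, we get $H^1(-L)=0$, and so $H^2(\MO_Y)=H^1(\MO_Y)=0$. Again by \eqref{e-hopf}, $H^1(-D)=0$ for every ample effective $D$.

Let $D$ be nef, so that $\chi(D)>0$. If $h^0(D+L)>0$, then $h^2(D)=h^1(-D-L)=0$, and hence $h^0(D)>0$. Descending induction from $D+jL$ with $j\gg0$ shows that every nef divisor has a nonzero section. The remaining assertions follow.
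\end{proof}

Write $\Pic Y=\Z H$ with $H$ ample, and $L=rH$. The integer $r$ is the \emph{index} of $Y$. Proposition \ref{p-vanishing} gives
\begin{equation}\label{e-h0}
h^0(H)\geq\chi(H)=\frac{(r+1)(r+2)}{12}H^3+\frac2r+1.
\end{equation}

\subsection{Index at least two}

\begin{lem}\label{l-UFD}
No nonzero quadratic form $s_1s_2-s_3s_4$ with $s_i\in H^0(H)$ vanishes on $Y$. Hence the image of $Y$ under a subsystem of $|H|$ is neither a surface of minimal degree $\geq2$ nor a threefold of minimal degree $\geq3$.
\end{lem}

\begin{proof}
All members of $|H|$ are prime divisors, which gives the first assertion. The varieties in the second are scrolls, the Veronese surface, or a cone over it. Their ideals are generated by $2\times2$ minors of matrices of linear forms \cite{EH87}.
\end{proof}

\begin{prop}\label{p-index}
If $r\geq2$, then one of the following holds.
\begin{enumerate}
\item $r=4$ and $Y\simeq\P^3$.
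\item $r=3$ and $Y\simeq Q$.
\item $r=2$ and $d:=H^3\leq5$. For $d=1,\dots,5$ respectively, $Y$ is a sextic in $\P(1,1,1,2,3)$, a quartic in $\P(1,1,1,1,2)$, a cubic in $\P^4$, an intersection of two quadrics in $\P^5$, or the locus in $\P^6$ defined by the Pfaffians of an alternating $5\times5$ matrix of linear forms.
\end{enumerate}
\end{prop}

\begin{proof}
We use Fujita's inequality $\dim\Bs|H|<3+H^3-h^0(H)$, with $\dim\emptyset=-1$. It holds in every characteristic \cite{Fuj82}.

Assume $r\geq3$. Then \eqref{e-h0} and the integrality of $\chi(H)$ give $(r,H^3)=(4,1)$ or $(3,2)$, and $|H|$ is base point free. So $Y$ is finite and birational over $\P^3$ or over a quadric, and Lemma \ref{l-finite}(1) applies. A singular quadric threefold is not locally factorial. This proves (1) and (2).

Assume $r=2$. Then $h^0(H)\geq d+2$ and $\Bs|H|$ is finite. We show that the intersection $C$ of two general members $S,S'\in|H|$ is integral. This is clear if $d=1$. Let $d\geq2$, and let $Y'$ be the image of $Y$ under $|H|$. It is not a curve, because the members of $|H|$ are prime. If $Y'$ were a surface, then $d=H\cdot C\geq\deg Y'\geq h^0(H)-2\geq d$, contrary to Lemma \ref{l-UFD}. So $Y'$ is a threefold of degree at least $d-1$. Thus $Y\dashrightarrow Y'$ is birational, or $d=2$ and it has degree two onto $\P^3$. In both cases $C$ is irreducible by Bertini's theorem. It is also generically reduced: if the extension of function fields is inseparable, it is generated by some $\sqrt g$, and $dg$ is nonzero on a general line.

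Thus $C$ is an integral curve with $\omega_C\simeq\MO_C$. We have $H^1(\MO_S)=0$ by Proposition \ref{p-vanishing}. By induction on $m$, we get $H^1(S,mH)=H^1(Y,mH)=0$ for all $m\geq0$. So the section ring of $(C,H)$ is the quotient of that of $(Y,H)$ by a regular sequence of two linear forms. The classical presentations for curves of arithmetic genus one, together with \cite{BE77} when $d=5$, give the descriptions in (3). They also show that $H$ is very ample for $d\geq3$.

Suppose that $d\geq6$. Then $S$ is a smooth del Pezzo surface of degree $d$ in the smooth locus of $Y$. Let $\Gamma\subset S$ be a $(-1)$-curve if there is one, a ruling if $S=\P^1\times\P^1$, and a line if $S=\P^2$. Then $e:=H\cdot\Gamma\leq d-5$, and $H|_S-\Gamma$ is base point free with $d-e$ independent sections. Hence $I_\Gamma(H)$ is generated by its $d-e+1$ independent sections. If $E$ is the exceptional divisor of the blowup of $\Gamma$, then $(H-E)^3=d-e-2\geq3$. So the image in $\P^{d-e}$ is a threefold of minimal degree at least three. This contradicts Lemma \ref{l-UFD}.
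\end{proof}

\subsection{Index one}

\begin{lem}\label{l-index1}
Assume $r=1$, and let $\ell\subset Y$ be a rational curve. If $L\cdot\ell=3$, then $L^3<54$. If $L\cdot\ell=4$, then $L^3<64$.
\end{lem}

\begin{proof}
Suppose otherwise. Fix a point $y\in\ell$ at which $Y$ is smooth. Let $M\subset H^0(L)$ be the space of sections vanishing to order at least four at $y$. By \eqref{e-h0}, $\dim M\geq L^3/2-17$. This is at least $10$ in the first case and at least $15$ in the second.

Since the members of $|L|$ are prime, the sections vanishing on a given surface form a space of dimension at most one. By Lemma \ref{l-curves}(1), $\ell$ moves in an irreducible family of curves through $y$ of dimension $L\cdot\ell-2$.

If $L\cdot\ell=3$, then all of $M$ vanishes on the surface swept out by this family. This is a contradiction.

Let $L\cdot\ell=4$. Suppose that the family sweeps out only a surface $T$. Then the members through a general point $t\in T$ already sweep out $T$. An element of $M$ vanishing at $t$ vanishes on all these curves, and hence on $T$. So $\dim M\leq2$, which is absurd.

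Therefore the family covers $Y$, and no nonzero section of $mL$ has order greater than $4m$ at $y$. Taking leading terms thus embeds $M$ in the $15$-dimensional space of ternary quartics, and this embedding is bijective. Let $s_1,s_2,s_3\in M$ have leading terms $x_1^4$, $x_2^4$, $x_1^2x_2^2$. Then $s_1s_2-s_3^2$ has order at least nine, so it vanishes on $Y$. This contradicts Lemma \ref{l-UFD}.
\end{proof}

\section{Basic properties of primitive Fano threefolds}\label{s-prim}

\begin{prop}\label{p-prim}
Let $X$ be a primitive admissible Fano threefold with $\rho(X)\geq2$.
\begin{enumerate}
\item The exceptional divisor $E$ of a birational extremal contraction is a plane or a quadric, and $-E|_E$ is ample. If $E$ is a quadric, then $L|_E\sim-E|_E\sim\MO_E(1)$.
\item $X$ has an extremal ray of type $C$.
\item If $f:X\to S$ is of type $C$, then $S\simeq\P^2$ or $S\simeq\P^1\times\P^1$, and every $E$ as in (1) is finite over $S$. In particular, $\rho(X)\leq3$.
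\end{enumerate}
\end{prop}

\begin{proof}
(1) Only a contraction $f:X\to Y$ of type $E_1$ needs to be considered. Since $-f^*K_Y=L+E$, the divisor $-K_Y$ is positive on every curve other than $B$. The cone $\NE(Y)$ is generated by finitely many curves and $Y$ is not Fano, so $-K_Y\cdot B\leq0$. In particular, $\rho(Y)\geq2$. By Remark \ref{r-blowup}, we have $p_a(B)=0$, and the ample bundle $N\otimes\omega_B^{-1}$ has degree at most two. Hence it is $\MO_{\P^1}(1)^{\oplus2}$, and (1) follows.

(2) Two distinct exceptional divisors $E$ and $E'$ are disjoint. Indeed, a curve in their intersection would be $E$-negative, whereas the effective Cartier divisor $E|_{E'}$ is nef. If all the extremal contractions were birational, then $E$ would be nonpositive on $\NE(X)$, which is absurd. So some ray is of fibre type.

If this ray is of type $D$, then $\rho(X)=2$, and the other ray is not of type $E_1$ by the proof of (1). The other contraction cannot map a surface to a point, since every surface contains a curve in a fibre of $X\to\P^1$. Hence it is of type $C$.

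(3) A divisor $E$ as in (1) is nonnegative on the ray of $f$ and negative on its own curves. So it is finite over $S$. Suppose that $S$ contains a curve $\Gamma$ with $\Gamma^2<0$. Then $f^*\Gamma$ is negative on some extremal ray. This ray is birational, and its exceptional divisor lies over $\Gamma$, which is impossible. So the rational surface $S$ has no negative curve.
\end{proof}

\begin{cor}\label{c-cohomology}
Let $X$ be an admissible Fano threefold. Then $H^i(\MO_X)=0$ for $i>0$, $\Pic X$ is torsion-free, and $c\cdot L=24$.
\end{cor}

\begin{proof}
For $\rho(X)=1$, use Proposition \ref{p-vanishing}. Otherwise, $X$ has a contraction of type $C$, or one of type $E_1$ onto an admissible Fano threefold. We conclude by induction, using the last assertion of Theorem \ref{t-rays}.
\end{proof}

\section{Fano threefolds with $\rho=2$}\label{s-rho2}

\begin{nota}\label{n-rho2}
Throughout this section, $X$ is an admissible Fano threefold with $\rho(X)=2$. Its extremal rays are $R_1$ and $R_2$, and $f_i:X\to Y_i$, $\lambda_i$, $\mu_i$ are as in Section \ref{s-rays}. Let $H_i$ be the nef generator of $\ker\lambda_i$. For the types $C$, $D$ and $E_1$, it is the pullback of the ample generator of $\Pic Y_i$. For type $C$ we have $Y_i=\P^2$.

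Let $a$ be the index of $\Z H_1+\Z H_2$ in $\Pic X$. Then $a=\lambda_1(H_2)=\lambda_2(H_1)$, and so
\begin{equation}\label{e-basic}
aL=\mu_2H_1+\mu_1H_2,\qquad 24a=\mu_2\,c\cdot H_1+\mu_1\,c\cdot H_2.
\end{equation}
The exceptional divisor of one ray is positive on the other, because it is positive on some curve.
\end{nota}

\subsection{The second Chern class}

\begin{lem}\label{l-c2}
Fix one of the rays and omit its subscript.
\begin{enumerate}
\item If it is of fibre type, then $e:=L^2\cdot H$ satisfies $1\leq e\leq12$, and $c\cdot H\leq18-e$. Moreover, $c\cdot H\leq6$ if $\mu=2$, and $c\cdot H=3$ if $\mu=3$.
\item If it is of point type, then $c\cdot G\leq0$, and $\gamma L+\mu G$ is a positive multiple of $H$. The number $c\cdot(\gamma L+\mu G)$ is $24$ if $\gamma=1$, and $45$ if $\gamma=2$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{l-RR}(2). It gives $c\cdot H=18-e$ for type $C$, and $c\cdot H=12-e$ for type $D$. For the point types, it gives $c\cdot G=12-w(\mu+\gamma)(\mu+2\gamma)$, which is $0$ if $\gamma=1$ and $-3$ if $\gamma=2$. The assertions now follow from Theorem \ref{t-rays}.
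\end{proof}

\subsection{Cases $C-C$ and $C-D$}

\begin{prop}\label{p-CC}
Assume that $R_1$ is of type $C$ and $R_2$ is of fibre type. Then $X$ is of No.\ 2-2, 2-6, 2-18, 2-24, 2-32 or 2-34.
\end{prop}

\begin{proof}
Since $H_1^2$ is the class of a fibre, $H_1^2\cdot H_2=2a/\mu_1$. If $(\mu_1,\mu_2)=(1,3)$, then $9a^2=(aL)^2\cdot H_2=18a$. This gives $a=2$ and $8L^3=108$, which is absurd. In all the other cases, \eqref{e-basic} and Lemma \ref{l-c2} give $24a\leq40$. Hence $a=1$. The morphism $\pi:=f_1\times f_2$ is finite.

Let $R_2$ be of type $D$. Then $\pi:X\to\P^2\times\P^1$ has degree $2/\mu_1$. If $\mu_1=2$, it is an isomorphism. If $\mu_1=1$, then $\mu_2\leq2$ and $L=\mu_2H_1+H_2$. So $\pi$ is a split double cover with $\cL\simeq\MO(3-\mu_2,1)$, by Lemma \ref{l-finite}(2).

Let $R_2$ be of type $C$. The cycle $\pi_*X$ on $\P^2\times\P^2$ has bidegree $(2/\mu_2,2/\mu_1)$. If $\pi$ is birational onto its image, then it is a closed immersion by Lemma \ref{l-finite}(1), because $3-2/\mu_i=\mu_i$. Otherwise $\mu_1=\mu_2=1$, and $\pi$ has degree two onto a divisor of bidegree $(1,1)$. An image of bidegree $(1,1)$ is smooth, because its fibres over $\P^2$ are one-dimensional. So it is $W$, and Lemma \ref{l-finite}(2) completes the proof.
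\end{proof}

\subsection{Case $C-E$ (primitive)}

\begin{prop}\label{p-CE}
Assume that $R_1$ is of type $C$ and $R_2$ is of point type. Then $X$ is of No.\ 2-8, 2-35 or 2-36.
\end{prop}

\begin{proof}
Write $L\equiv xH_1+yG$ with $x,y\in\Q$. Intersecting with $H_1^2$ gives $2=ya^2w$, and applying $\lambda_2$ gives $\mu_2=xa-y\gamma$. If $a\geq2$, then $y\leq1/2$ and $x\leq5/4$, so that $24=c\cdot L\leq17x<24$. Hence $a=1$, and $G\to\P^2$ has degree $w$.

If $w=1$, then $G$ is a section and $X=\P(f_{1*}\MO_X(G))$. This bundle is an extension of $\MO(-\gamma)$ by $\MO$, and the extension splits. We obtain No.\ 2-35 and 2-36.

If $w=2$, then $L=2H_1+G$. The divisor $L-2H_1$ has a section vanishing exactly on $G$. The divisor $L-H_1$ is trivial on $G$, and $H^1(L-H_1-G)=H^1(H_1)=0$, so it has a section with no zeros on $G$. These two sections give a surjection $f_1^*(\MO(2)\oplus\MO(1))\to\MO_X(L)$. It defines a morphism
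\[
\pi:X\to\P(\MO(2)\oplus\MO(1))=V_7
\]
with $L=\pi^*(-\frac12K_{V_7})$. Thus $\pi$ is finite of degree two, and Lemma \ref{l-finite}(2) gives No.\ 2-8.
\end{proof}

By Proposition \ref{p-prim}, this proves Theorem \ref{t-main} when $\rho(X)=2$.

\subsection{Rays of type $E_1$}

In the rest of this section, $R_1$ is of type $E_1$, with centre $B$ and exceptional divisor $E$. Then $Y_1$ is an admissible Fano threefold of Picard number one. Let $r$ be its index, and set
\[
n:=H_1^3,\qquad b:=\deg B,\qquad \mu:=\mu_2,\qquad v:=\lambda_2(E)=ar-\mu\geq1.
\]
We have $L=rH_1-E$ and $H_2=vH_1-aE$. The cycle $H_1\cdot E$ is equivalent to $b$ fibres of $E\to B$. Using Remark \ref{r-blowup}, we obtain
\begin{equation}\label{e-E1}
H_1^2\cdot H_2=vn,\qquad H_1\cdot H_2^2=v^2n-a^2b,\qquad c\cdot H_1=\frac{24}r+b.
\end{equation}
If both rays are of type $E_1$, we write $r_i,n_i,b_i,v_i$ for these numbers. In that case, \eqref{e-E1} gives
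\begin{equation}\label{e-E1E1}
a^2b_1=v_1^2n_1-v_2n_2>0,\qquad a^2b_2=v_2^2n_2-v_1n_1>0.
\end{equation}
In particular, $v_1v_2>1$.

\begin{prop}\label{p-r2}
We have $r\geq2$.
\end{prop}

\begin{proof}
Suppose that $r=1$. Then $\Pic X=\Z L\oplus\Z E$ and $H_2=vL-\mu E$. Hence
\begin{equation}\label{e-r1}
24v=\mu b+c\cdot H_2.
\end{equation}

\emph{Case 1: $R_2$ is of fibre type.} For $e:=L^2\cdot H_2$, we have
\[
\mu^2ab=\mu^2H_1\cdot E\cdot H_2=(aL-H_2)\cdot(vL-H_2)\cdot H_2\leq ave.
\]
So \eqref{e-r1} and Lemma \ref{l-c2}(1) give $24v\leq(v-1)e+18\leq12v+6$. This contradicts $v\geq1$.

\medskip
\emph{Case 2: $R_2$ is of point type.} Write $G=xL-yE$ with $x,y\in\Z$. Pushing forward to $Y_1$ shows that $x\geq1$. Applying $\lambda_2$ gives $yv=\gamma+x\mu\geq\gamma+1$. It follows that
\[
yH_2=\gamma L+\mu G,\qquad ya=\gamma+\mu(x+y).
\]
Computing $H_1\cdot E\cdot G$ on $E$ and on $G$, we get $b(x+y)=avw$. Since $x+y\geq2$,
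\[
\mu b\leq\mu yb\leq\mu vw\left(\mu+\frac\gamma2\right)\leq5v.
\]
By \eqref{e-r1}, we obtain $c\cdot(\gamma L+\mu G)\geq19yv\geq19(\gamma+1)$. This contradicts Lemma \ref{l-c2}(2).

\medskip
\emph{Case 3: $R_2$ is of type $E_1$.} Substituting \eqref{e-E1} and \eqref{e-E1E1} into \eqref{e-basic}, we find
\begin{equation}\label{e-diophantine}
24a(v_1v_2-1)=r_1r_2\bigl(v_1(v_1-1)n_1+v_2(v_2-1)n_2\bigr).
\end{equation}
As $v_1n_1<v_2^2n_2$, the right-hand side is at most $r_1r_2v_2n_2(v_1v_2-1)$. Since $r_1=1$ and $v_2<ar_2$, we get $r_2^2n_2>24$. By Proposition \ref{p-index}, this forces $r_2=1$.

Now $v_1=v_2=a-1\geq2$, and \eqref{e-diophantine} yields
\[
n_1+n_2=\frac{24a^2}{a-1},\qquad L^3=\frac{(H_1+H_2)^3}{a^3}=\frac{24(3a-2)}{a(a-1)}.
\]
Since $L^3$ is even, $a-1$ divides $12$ and $a$ divides $24$. Thus $a\in\{3,4\}$. After interchanging the rays if necessary, either $a=3$ and $n_1\geq54$, or $a=4$ and $n_1\geq64$. A general nontrivial fibre of $f_2$ maps birationally onto a rational curve of anticanonical degree $a$ on $Y_1$. This contradicts Lemma \ref{l-index1}.
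\end{proof}

The next proof is the computation of \cite[Proposition 5.9]{AT}.

\begin{prop}\label{p-a1}
We have $a=1$.
\end{prop}

\begin{proof}
Set $t:=\mu/a<r$. Since $H_1\cdot H_2^2\geq0$, \eqref{e-E1} gives $c\cdot H_1\leq24/r+(r-t)^2n$. By Propositions \ref{p-index} and \ref{p-r2}, we obtain the following upper bounds.
\begin{center}
\begin{tabular}{c|ccccc}
range & $t>0$ & $t\geq1/3$ & $t\geq1/2$ & $t\geq2/3$ & $t\geq3/2$\\ \hline
$c\cdot H_1$ & $31$ & $25$ & $23$ & $20$ & $13$
\end{tabular}
\end{center}
Suppose that $a\geq2$. As $H_2=aL-\mu H_1$ is primitive, $a$ is prime to $\mu$. We compare these bounds and Lemma \ref{l-c2} with the equation $24a=\mu\,c\cdot H_1+c\cdot H_2$.
\begin{itemize}
\item Let $R_2$ be of type $E_1$. Then $24a\leq62$, so $a=2$ and $48\leq23+23$.
\item Let $\mu=1$ and $c\cdot H_2\leq24$. Then $24a\leq55$, so $a=2$ and $48\leq23+24$.
\item In the remaining case with $\mu=1$, we have $H_2=2L+G$ and $c\cdot H_2=45$. Then $a=2+\lambda_1(G)\geq3$ and $24a\leq76$, so $a=3$ and $72\leq25+45$.
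\item Let $\mu=2$. Then $24a\leq62+24$, so $a=3$ and $72\leq40+24$.
\item Let $\mu=3$. Then $c\cdot H_1=8a-1$, so $a\in\{2,4\}$. This gives $15\leq13$ or $31\leq20$.
\end{itemize}
Each case is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main2}]
We may assume that $R_1$ is of type $E_1$. Then $a=1$, $v=r-\mu\geq1$, and $Y_1$ is one of $\P^3,Q,V_1,\dots,V_5$. We determine $b$ and $H_2^3$ in each case. The value of $L^3=(\mu H_1+H_2)^3$ then follows from \eqref{e-E1}, and $p_a(B)$ from Remark \ref{r-blowup}.

\medskip
\emph{Case $E_1-D$.} We have $H_2^2\equiv0$, so $b=v^2n$. For $\mu=1$, the seven possibilities for $Y_1$ give No.\ 2-4, 2-7, 2-1, 2-3, 2-5, 2-10 and 2-14. For $\mu=2$ we get No.\ 2-25 and 2-29. For $\mu=3$ we get No.\ 2-33.

\medskip
\emph{Case $E_1-C$.} We have $H_2^3=0$ and $b=v^2n-2/\mu>0$. For $\mu=1$, this leaves $\P^3,Q,V_3,V_4,V_5$, which give No.\ 2-9, 2-13, 2-11, 2-16 and 2-20. For $\mu=2$ we get No.\ 2-27 and 2-31.

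\medskip
\emph{Case $E_1-E_{2\text{--}5}$.} Write $G=uH_2-\gamma H_1$ with $u\geq1$. From $H_1^2\cdot G=w$ and $H_2\cdot G\equiv0$, we get
\[
n(uv-\gamma)=w,\qquad uH_1\cdot H_2^2=\gamma vn,\qquad u^2H_2^3=\gamma^2vn.
\]
For $r=2$, the first equation forces $v=1$ and $(n,u,\gamma)\in\{(1,3,1),(2,2,1),(1,3,2)\}$. In none of these cases is $H_2^3$ an integer. For $r\geq3$, it forces $u=1$, and then $b=vw$. The solutions are $\P^3$ with each point type, and $Q$ with type $E_3$ or $E_4$. They give No.\ 2-30, 2-15, 2-28 and 2-23.

\medskip
\emph{Case $E_1-E_1$.} By \eqref{e-E1E1}, the unordered pair $\{Y_1,Y_2\}$ is one of
\[
\{\P^3,\P^3\},\quad\{\P^3,Q\},\quad\{\P^3,V_4\},\quad\{\P^3,V_5\},\quad\{Q,Q\},\quad\{Q,V_5\}.
\]
The same equations determine $b_1$ and $b_2$. We obtain No.\ 2-12, 2-17, 2-19, 2-22, 2-21 and 2-26.
\end{proof}

\section{Primitive Fano threefolds with $\rho=3$}\label{s-rho3}

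Let $X$ be a primitive admissible Fano threefold with $\rho(X)=3$. By Proposition \ref{p-prim}, there is a contraction $f:X\to\P^1\times\P^1$ of type $C$. Let $F_1$ and $F_2$ be the pullbacks of $\MO(1,0)$ and $\MO(0,1)$. The next two propositions complete the proof of Theorem \ref{t-main}.

\subsection{Case $C-C-C$}

\begin{prop}
If every extremal ray is of type $C$, then $X$ is of No.\ 3-1 or 3-27.
\end{prop}

\begin{proof}
Take a second extremal ray. One of the rulings of its base pulls back to a divisor $F_3$ which is positive on the fibres of $f$. Then $F_1,F_2,F_3$ define a finite morphism $X\to\P^1\times\P^1\times\P^1$, say of degree $m$.

For $i\neq j$, the curves on which both $F_i$ and $F_j$ are trivial span an extremal ray. On the base $\P^1\times\P^1$ of its contraction, $F_i$ and $F_j$ are distinct primitive nef classes of square zero. So they are the two rulings, and $L\cdot F_i\cdot F_j=2$.

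It follows that $mL=2(F_1+F_2+F_3)$ and $L^3=48/m^2$. Since $L^3$ is even, $m\leq2$. If $m=1$, the morphism is an isomorphism. If $m=2$, we apply Lemma \ref{l-finite}(2).
\end{proof}

\subsection{Case $C-E$}

\begin{prop}
If some extremal contraction is birational, then $X$ is of No.\ 3-2 or 3-31.
\end{prop}

\begin{proof}
By Proposition \ref{p-prim}, its exceptional divisor $E$ is finite over $\P^1\times\P^1$. Hence $E\simeq\P^1\times\P^1$ and $L|_E\sim-E|_E\sim\MO(1,1)$. The morphism $f|_E$ is a product of two maps $\P^1\to\P^1$. We may assume that their degrees satisfy $m_1\leq m_2$. Set $m:=m_1m_2$. Restricting to a fibre of $f$ and to $E$, we find
\[
L\equiv\frac2mE+\frac{m+2}{m}\left(\frac{F_1}{m_1}+\frac{F_2}{m_2}\right),\qquad\text{and hence}\qquad L^2\cdot F_1=\frac{4(m+1)}{mm_2}.
\]
So $mm_2$ divides $4$, and $m\leq2$.

If $m=1$, then $X=\P(f_*\MO_X(E))$. This bundle is an extension of $\MO(-1,-1)$ by $\MO$, and the extension splits. We obtain No.\ 3-31.

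If $m=2$, then $L=E+2F_1+F_2$. The direct image of $\MO(1)$ under a double cover $\P^1\to\P^1$ is $\MO^{\oplus2}$. Restriction to $E$ therefore gives an exact sequence
\[
0\to\MO(2,1)\to f_*\MO_X(L)\to\MO(1,0)^{\oplus2}\to0,
\]
which splits. By Theorem \ref{t-rays}, $X$ is a member of $|\MO(2)\otimes\MO(-2,1)|$ on the associated $\P^2$-bundle. Twisting the bundle by $\MO(-2,-1)$ gives No.\ 3-2.
\end{proof}

\section{Lifting to characteristic zero}\label{s-lift}

A \emph{smoothing} of an admissible Fano threefold $X$ will mean a flat projective $W(k)$-scheme with special fibre $X$ and smooth generic fibre. The generic fibre is then Fano, because ampleness is an open condition.

\begin{lem}\label{l-lift-base}
Every threefold in Theorem \ref{t-main} or Proposition \ref{p-index} has a smoothing.
\end{lem}

\begin{proof}
This is clear for the toric ones. Each of the others is a weighted complete intersection, a Pfaffian locus of codimension three, a member of a base point free linear system on a smooth toric variety, or a split double cover of a smooth toric variety or of $W$. Such a cover has an equation $z^2+sz+t=0$, with $s\in H^0(\cL)$ and $t\in H^0(\cL^{\otimes2})$.

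In each case, the ambient space, the invertible sheaves and their sections lift to $W(k)$. Any lift of the equations (of the matrix, in the Pfaffian case) defines a flat lift of the threefold. These lifts are Zariski dense in the affine space of all such data over $W(k)[1/p]$. A general point of that space defines a smooth threefold by Bertini's theorem. In the Pfaffian case, this threefold is a linear section of $\mathrm{Gr}(2,5)$.
\end{proof}

\begin{lem}\label{l-lift-blowup}
Let $X\to Y$ be a contraction of type $E_1$ between admissible Fano threefolds. If $Y$ has a smoothing $\mathcal Y$, then $X$ has a smoothing.
\end{lem}

\begin{proof}
Let $B$ be the centre, $N$ its normal bundle, $\nu:\widetilde B\to B$ the normalisation, and $\mathfrak c\subset\MO_B$ the conductor. Since $\mathfrak c\otimes\omega_B\simeq\nu_*\omega_{\widetilde B}$, Serre duality gives
\[
H^1(B,N\otimes\mathfrak c)^*\simeq\Hom\bigl(\nu^*(N\otimes\omega_B^{-1}),\MO_{\widetilde B}\bigr).
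\]
This vanishes because $N\otimes\omega_B^{-1}$ is ample (Remark \ref{r-blowup}). Hence $H^1(B,N)=0$, and the map
\begin{equation}\label{e-evaluation}
H^0(B,N)\to\bigoplus_{y\in\Sing B}N\otimes k(y)
\end{equation}
is surjective. In particular, the Hilbert scheme of $\mathcal Y$ is smooth over $W(k)$ at $[B]$.

At a singular point $y$, the curve $B$ has equations $x_1=x_2=0$ with $dx_1\neq0$ and $dx_2=0$ at $y$. Let $\mathfrak m$ be the maximal ideal of $\MO_{\mathcal Y,y}$. For a flat lift $\{\tilde x_1=\tilde x_2=0\}$, we have $\tilde x_2\equiv\theta_yp\pmod{\mathfrak m^2}$ with $\theta_y\in k$. The lift is regular at $y$ if $\theta_y\neq0$.

The lifts of $B$ modulo $p^2$ form a torsor under $H^0(B,N)$. By \eqref{e-evaluation}, we can choose one with $\theta_y\neq0$ for all $y$. We extend it to a flat lift $\mathcal C\subset\mathcal Y$. Then $\mathcal C$ is regular, so its generic fibre is smooth. Since $B$ is regularly embedded, the blowup of $\mathcal Y$ along $\mathcal C$ is flat with special fibre $X$. It is the required smoothing.
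\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main3}]
By repeated contractions of type $E_1$, we pass from $X$ to a primitive admissible Fano threefold. If its Picard number is at least two, it appears in Theorem \ref{t-main}. Otherwise it appears in Proposition \ref{p-index}, by Proposition \ref{p-r2}. Lemmas \ref{l-lift-base} and \ref{l-lift-blowup} now give a smoothing $\mathcal X$ of $X$.

Let $\mathcal X'$ be the base change of $\mathcal X$ to the ring of integers of a finite extension of $W(k)[1/p]$. By Corollary \ref{c-cohomology} and Grothendieck's existence theorem, $\Pic\mathcal X'\simeq\Pic X$. The scheme $\mathcal X'$ is four-dimensional and has only isolated lci singularities, so it is locally factorial \cite[XI, Corollaire 3.14]{SGA2}. Its special fibre is a principal prime divisor. Hence $\Pic\mathcal X'$ is also the Picard group of the generic fibre. Passing to the limit over all finite extensions gives $\Pic X'\simeq\Pic X$. The last assertion follows from the classification in characteristic zero \cite{MM81}.
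\end{proof}

\end{document}
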